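\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}

\title[Uniqueness of eigenvalue maximizing surfaces]{Uniqueness and non-uniqueness of eigenvalue maximizing surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the surfaces of revolution which span two coaxial circles and have the largest first Dirichlet eigenvalue.
For any radii, the maximizer is unique for all but finitely many separations of the circles, and it is always connected if the radii differ.
Uniqueness does fail at some separation if the radii are within a factor of two.
For equal or nearly equal radii there is exactly one exceptional separation, and for very different radii there is none.
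\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be distinct coaxial circles in $\R^3$, with radii $R \ge r$, and let $h$ be the distance between their planes.
Write $\cS$ for the class of compact immersed smooth surfaces of revolution which are bounded by $P \cup Q$ and have no closed components.
Surfaces which differ by a reparametrization are identified.
Let $\lambda_1(\Sigma)$ be the first Dirichlet eigenvalue of $\Sigma$, and set
\[
	\Lambda(h) = \sup \Big\{ \lambda_1(\Sigma) : \Sigma \in \cS \Big\}.
\]
Ariturk \cite{A1} proved that the supremum is attained.
He also proved that the maximizer is unique when $Q$ lies in a sufficiently small neighborhood of $P$.

It is natural to ask if the restriction on $Q$ is needed, at least for connected maximizers.
We show that uniqueness is false in general, but that it fails only finitely often.
With $r$ and $R$ fixed, let $E$ be the set of $h$ for which there is more than one maximizer.
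Let $D_\rho$ be a flat disc of radius $\rho$.
Then $\lambda_1(D_\rho)=j^2/\rho^2$, where $j=2.4048\ldots$ is the first zero of the Bessel function $J_0$.

\begin{Theorem}
For all radii $0<r\le R$, the set $E$ is finite.
If $r<R$, then every maximizer is connected, whatever the value of $h$.
In addition, the following statements hold.
\begin{enumerate}
\item[(a)] If $\Lambda(h) > \lambda_1(D_r)$, then the maximizer is unique.
This applies whenever the distance between $P$ and $Q$ is at most $5r/4$.
\item[(b)] If $r=R$, then $E=\{h_*R\}$, where $h_*$ is a constant with $1.30<h_*<1.35$.
The maximizer is connected for $h<h_*R$, and it is the pair of flat discs for $h>h_*R$.
For $h=h_*R$, the maximizers are the pair of flat discs and one connected surface.
\item[(c)] If $R/2 \le r<R$, then $E$ is not empty.
So for some $h$ there are two distinct connected maximizers.
\item[(d)] There is a $\delta>0$ with the following properties.
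If $r<\delta R$, then $E$ is empty.
If $(1-\delta)R<r<R$, then $E$ consists of one point $h$, and there are exactly two maximizers for this $h$.
As $r/R \to 1$, this point satisfies $h/R \to h_*$.
\end{enumerate}
\end{Theorem}

The eigenvalue threshold in (a) is sharp.
Indeed, the examples in (c) have $\Lambda(h) \ge (r/R)^2\lambda_1(D_r)$, so the threshold cannot be lowered by any constant factor.
By (d), the constant $5/4$ cannot be raised to $1.35$, even if only connected maximizers are counted.
The number $\delta$ is not explicit, and we do not determine the exact size of $E$ for intermediate ratios $r/R$.

The closest earlier results, besides \cite{A1}, are also due to Ariturk.
A flat disc has larger Dirichlet eigenvalues than any other surface of revolution with the same boundary \cite{A2}, and so does a flat annulus \cite{A3}.
Maximizers of higher eigenvalues, and their convergence to a catenoid, are studied in \cite{A4}.
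This line of work goes back to the bounds of Abreu and Freitas \cite{AF} and of Colbois, Dryden, and El Soufi \cite{CDE} for invariant eigenvalues of closed hypersurfaces of revolution.
Steklov eigenvalues with prescribed boundary were considered by Colbois, Girouard, and Gittins \cite{CGG} and by Tschanz \cite{T}.
Part (b) parallels the classical transition from the catenoid to Goldschmidt's pair of discs in the least area problem.
For unequal radii the parallel breaks down, because here the discs are never optimal.

The rest of this section reduces the theorem to five lemmas about meridians.
A surface in $\cS$ is either connected or a union of two topological discs.
In the second case $\lambda_1 \le \lambda_1(D_R)$ by \cite{A2}, and two flat discs give equality.
If $h=0$, then the flat annulus $A_{r,R}$ is the only maximizer by \cite{A3}.
From now on we assume $h>0$.

\begin{Lemma}
\label{connected}
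If $r<R$, then $\Lambda(h)>\lambda_1(D_R)$ for every $h$.
\end{Lemma}

This shows that the maximizers are connected.
The competitor consists of two flat annuli, joined by a tube which narrows exponentially.

Take a connected maximizer and dilate it by $\Lambda(h)^{1/2}$, so that its first eigenvalue is one.
Parametrize a meridian by arc length as $(x(s),y(s))$, for $0 \le s \le L$, running from $P$ to $Q$.
Here $x>0$ is the distance to the axis, and $y(0)=0<y(L)$.
The first eigenfunction $v$ solves $(xv')'+xv=0$.
If $(x',y')=(\cos\theta,\sin\theta)$, then the first variation of the eigenvalue gives
\[
	(v'^2+v^2)\, x\theta' = (v'^2-v^2)\sin\theta,
\]
see \cite[Lemma 4.1]{A1}.
Let $\psi/2$ be the Pr\"ufer angle, which is the continuous argument of $v'+iv$.
Then
\begin{equation}
\label{sys}
	x'=\cos\theta, \quad y'=\sin\theta, \quad
	\theta'=\frac{\sin\theta\cos\psi}{x}, \quad
	\psi'=2+\frac{\cos\theta\sin\psi}{x}.
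\end{equation}
A \emph{critical curve} is a solution of \eqref{sys} on an interval $[0,L]$ with
\[
	x>0, \qquad 0<\theta<\pi, \qquad y(0)=\psi(0)=0, \qquad \psi(L)=2\pi.
\]
It generates an embedded surface with first eigenvalue one.
We call $x(0)$ the \emph{initial radius}, $x(L)$ the \emph{final radius}, and $y(L)$ the \emph{height}.
The \emph{crest} is the point where $\psi=\pi$, which is where $v$ is largest.
The value of $x$ there is the \emph{crest radius}, denoted by $a$.
The curve is \emph{wide} if $\min x>6/5$.

Since $\sin\theta$ cannot change sign, the dilated meridian of a connected maximizer is a critical curve.
We call it a \emph{maximizing curve}.
Its initial radius is $R\Lambda(h)^{1/2} \ge j$.

\begin{Lemma}
\label{order}
Fix $r<R$.
Distinct maximizing curves for the same $h$ have distinct crest radii.
If $h_1<h_2$, then each maximizing curve for $h_1$ has larger $a$ and larger $\min x$ than each maximizing curve for $h_2$.
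\end{Lemma}

So the maximizing curves move toward the axis as $h$ grows, and uniqueness fails when they jump.
The next two lemmas give uniqueness far from the axis and close to it.
As in \cite{A1}, we shoot from one endpoint.
The main point is to show that a Jacobi field has no zeros.

\begin{Lemma}
\label{wide}
Two wide critical curves with the same initial and final radii coincide.
If both of these radii are at least $j$ for a critical curve, then $\min x>8/5$, and in particular the curve is wide.
\end{Lemma}

\begin{Lemma}
\label{thin}
There is an absolute constant $a_0>0$ such that, for any $r<R$ and any $h$, at most one maximizing curve has crest radius less than $a_0$.
\end{Lemma}

The last lemma is a barrier between the two regimes.
It forces a jump when $r \ge R/2$.

\begin{Lemma}
\label{gap}
If a critical curve has initial radius at least $j$ and final radius at least $j/2$, then $\min x \neq 4/5$.
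\end{Lemma}

The lemmas are proved in Sections 3, 4, and 5.
They are combined in Section 6.

\section{Critical Curves}

This section collects the basic properties of \eqref{sys}.
First let $\gamma=(x,y)$ be any piecewise smooth unit speed curve in the half-plane $x>0$.
Let $\lambda_1(\gamma)$ be the lowest Dirichlet eigenvalue of $-(xv')'=\lambda xv$.
The corners can be rounded with arbitrarily small change in $\lambda_1(\gamma)$, so such curves may be used as competitors.

Solve $(xv')'+xv=0$ with $v(0)=0$ and $v'(0)=1$.
Let $\psi/2$ and $t$ be the continuous arguments of $v'+iv$ and $xv'+iv$, starting from zero.
Then $\tan(\psi/2)=x\tan t$ and
\begin{equation}
\label{prufer}
	\psi'=2+\frac{x'}{x}\sin\psi, \qquad t'=\frac{1}{c(x,t)}, \qquad c(x,t)=\frac{x}{\cos^2t+x^2\sin^2t}.
\end{equation}
The angles $\psi/2$ and $t$ pass through multiples of $\pi/2$ together.
By Sturm's comparison theorem, $\lambda_1(\gamma)>1$ if $t(L)<\pi$, and $\lambda_1(\gamma)=1$ if and only if $t(L)=\pi$.
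We refer to \cite[Chapter XI]{H} for these classical facts.

Regarding $\psi$ as a function of $(x,t)$, we have
\begin{equation}
\label{cx}
	\psi_x=\frac{\sin\psi}{x}, \qquad \frac{c_x}{c}=\frac{\cos\psi}{x}, \qquad
	q:=\frac{c_{xx}}{c}=\frac{\cos2\psi-\cos\psi}{x^2}.
\end{equation}
Note that $q \le 0$ wherever $\cos\psi \ge -1/2$.
With a dot denoting $d/dt$, the system \eqref{sys} becomes the real analytic system
\begin{equation}
\label{tsys}
	\dot x=c\cos\theta, \qquad \dot y=c\sin\theta, \qquad \dot\theta=c_x\sin\theta, \qquad 0 \le t \le \pi.
\end{equation}
The crest is at $t=\pi/2$.
The solutions with $\theta\equiv0$ or $\theta\equiv\pi$ will be called \emph{flat}.
Since $\psi'\ge1$ wherever $x\ge1$, any two points of a solution satisfy
\begin{equation}
\label{upper}
	x(s) \le \max\{1,x(\tilde s)\}+2\pi.
\end{equation}
Replacing $(x,\theta,\psi)(s)$ by $(x,\pi-\theta,2\pi-\psi)(L-s)$ turns a critical curve into another one, which we call its \emph{reversal}.

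\begin{Lemma}
\label{compact}
\mbox{}
\begin{enumerate}
\item[(i)] Every solution of \eqref{tsys} with $x(0)>j$ exists on $[0,\pi]$.
\item[(ii)] For each $\epsilon>0$ there is an $M$ such that every critical curve with $a\ge\epsilon$ has $L\le M$ and $\min x\ge1/M$.
\item[(iii)] For a sequence of critical curves with $a\to0$, we have $\limsup x(0)\le j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{upper}, a solution can only cease to exist by reaching the axis.
Since $c\le x/\cos^2t$, this can only happen at $t=\pi/2$.

Part (i) is \cite[Lemma 4.2]{A1}, and it can also be seen as follows.
If $x(0)>j$, then some flat annulus with outer radius $x(0)$ has first eigenvalue one.
So the flat solution with $\theta\equiv\pi$ exists on $[0,\pi]$.
It bounds the other solutions from below, because $\dot x\ge-c$.

A solution with data given at $t=\pi/2$ always exists on $[0,\pi]$.
Thus (ii) holds by compactness when $\epsilon\le a\le8$.
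If $a>8$, then $x>1$ everywhere by \eqref{upper}, and $L\le2\pi$.

For (iii), the inequality $\dot x\ge-c$ shows that $x(0)$ is at most the initial radius $\rho$ of the flat solution with $\theta\equiv\pi$ and crest radius $a$.
The annulus $A_{a,\rho}$ has lowest eigenvalue one for the Neumann condition inside and the Dirichlet condition outside.
Using $J_0(jx/\rho)$ as a test function gives $\limsup\rho\le j$.
\end{proof}

\begin{Lemma}
\label{shape}
On a critical curve, $\psi$ takes each of the values $\pi/2$ and $3\pi/2$ exactly once, and $\psi'>0$ at both points.
\end{Lemma}

\begin{proof}
By reversal, it suffices to rule out a point where $\psi=\pi/2$ and $\psi'\le0$.
Let $u=\cos\theta+2x$.
Then $\psi'=u/x$ wherever $\psi=\pi/2$, and
\[
	u'=2\cos\theta-\frac{\sin^2\theta\cos\psi}{x}.
\]
At the point in question, $u\le0$ and $u'<0$.
If $\psi'=0$ there, then $\psi''=-4$.
So just after this point we have $u<0$ and $\psi<\pi/2$.
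While these inequalities hold, $u$ decreases, and so $\psi$ cannot return to $\pi/2$.
This contradicts $\psi(L)=2\pi$.
\end{proof}

These two points divide a critical curve into a \emph{first}, a \emph{middle}, and a \emph{last arc}.
The angle $\theta$ decreases on the middle arc and increases on the other two.
An interior point of the middle arc with $\theta=\pi/2$ is called a \emph{neck}.
There is at most one neck, and any interior local minimum of $x$ is a neck.
We write $\ell$ and $\psi_0$ for the values of $x$ and $\psi$ at the neck.

Set $\xi=\cot\theta$ and $N=1/\sin\theta=\sqrt{1+\xi^2}$, and let $S=N\sin\psi$.
Then \eqref{sys} gives
\begin{equation}
\label{ident}
	\xi'=-\frac{N\cos\psi}{x}, \qquad S'=-2x\xi', \qquad (x\sin\theta)'=\sin\theta\cos\theta\,(1+\cos\psi).
\end{equation}

Now fix the initial radius, and use $\sigma=\xi(0)$ as the shooting parameter.
Along a critical curve, define the Jacobi field
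\[
	f=N\,\frac{\partial x}{\partial\sigma},
\]
where the derivative is taken with $t$ fixed.
A subscript $y$ denotes the derivative $d/dy=N\,d/ds$ along the curve.

\begin{Lemma}
\label{jacobi}
We have $f_y=N^{-1}\partial\xi/\partial\sigma$, and
\[
	f_{yy}+qf=0, \qquad f(0)=0, \qquad f_y(0)>0.
\]
Moreover, the function
\[
	W=-f_y\cos\theta-\frac{f\sin\theta\cos\psi}{x}
\]
satisfies
\begin{equation}
\label{W}
	W_y=\frac{2f\sin\psi}{x}, \qquad \Big(\frac{f}{\cos\theta}\Big)_y=-\frac{W}{\cos^2\theta},
\end{equation}
where the second identity holds away from the zeros of $\cos\theta$.
\end{Lemma}

\begin{proof}
By \eqref{tsys}, we have $\dot x=c\xi/N$, $\dot\xi=-c_xN$, $\dot N=-c_x\xi$, and $\dot y=c/N$.
Let $\eta=\partial x/\partial\sigma$ and $\zeta=\partial\xi/\partial\sigma$.
Then
\[
	\dot\eta=\frac{c_x\xi}{N}\eta+\frac{c}{N^3}\zeta, \qquad \dot\zeta=-c_{xx}N\eta-\frac{c_x\xi}{N}\zeta.
\]
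Hence $(N\eta)_y=\zeta/N$ and $(\zeta/N)_y=-qN\eta$.
Next, \eqref{sys} gives
\[
	(\cos\theta)_y=-\frac{\sin\theta\cos\psi}{x}, \qquad (\cos\theta)_{yy}+q\cos\theta=\frac{2\sin\psi}{x}.
\]
So $W$ is the Wronskian $f(\cos\theta)_y-f_y\cos\theta$, and \eqref{W} follows.
\end{proof}

We will often use the fact that, once $f$ and $f_y$ are positive, they stay positive as long as $q\le0$.
This applies on the first and last arcs.

\section{Connectedness}

Here we prove Lemmas \ref{connected} and \ref{order}.
Define $\chi_0(x)=2\arctan(J_1(x)/J_0(x))$ on $(0,j)$, and set $\chi_0(j)=\pi$.
Then $\pi+\chi_0$ is twice the Pr\"ufer angle of $J_0$, so
\begin{equation}
\label{bessel}
	\frac{d\chi_0}{dx}=2-\frac{\sin\chi_0}{x}, \qquad \chi_0>0, \qquad \lim_{x\to0}\frac{\chi_0(x)}{x}=1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{connected}]
By scaling, assume $R=j$.
We construct a curve from $(r,0)$ to $(j,h)$ in three pieces, and we follow its angle $\psi$ using \eqref{prufer}.

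The first piece runs horizontally toward the axis.
On this piece, since $r<j$,
\[
	v=rJ_0(r)J_0(x)\int_x^r\frac{du}{uJ_0(u)^2}>0.
\]
As $x\to0$, we have $v/v'\sim x\log(1/x)$.
So we can stop at a point where the value $\psi_1$ of $\psi$ lies in $(0,\pi)$ and satisfies $\sin\psi_1>2x$.

On the second piece, let
\[
	x'=-\frac{2x}{\sin\psi_1}, \qquad y'=\sqrt{1-x'^2}.
\]
Then $\psi$ remains equal to $\psi_1$.
Also $x$ remains positive, and $y'$ is bounded below by a positive constant.
We stop when $y=h$.

The third piece runs horizontally out to $x=j$.
On it, $\psi-\pi$ solves the differential equation in \eqref{bessel} and starts below $\chi_0$.
So the final value of $\psi$ is less than $2\pi$.
The curve therefore has eigenvalue greater than $1=\lambda_1(D_R)$.
\end{proof}

\begin{Lemma}
\label{mono}
The function $\Lambda$ is continuous and non-increasing on $(0,\infty)$.
It is strictly decreasing if $r<R$.
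If a piecewise smooth curve from $(R,0)$ to $(r,\tilde h)$ has eigenvalue $\Lambda(h)$, and $\tilde h\ge h$, then $\tilde h=h$ and the curve has no corners.
\end{Lemma}

\begin{proof}
In an arbitrary parameter $u$, the Rayleigh quotient of $\gamma$ is
\[
	\int\frac{v_u^2\,x}{|\gamma_u|}\,du \bigg/ \int v^2x\,|\gamma_u|\,du.
\]
Replacing $y$ by $\tau y$, with $0<\tau<1$, multiplies $|\gamma_u|$ by a factor in $[\tau,1]$.
The factor is less than one where $y_u\ne0$.
So the eigenvalue increases strictly, by a factor of at most $\tau^{-2}$.
Together with Lemma \ref{connected} and the existence of maximizers, this proves everything except the statement about corners.

Suppose there is a corner, and scale the eigenvalue to one.
Replace an arc of length $\epsilon$ centered at the corner by its chord.
This shortens the arc by a fixed proportion, while $c$ varies by only $O(\epsilon)$.
For small $\epsilon$, the value of $t$ at the end of the arc decreases.
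By \eqref{prufer}, so does its value at the end of the curve.
The eigenvalue then exceeds $\Lambda(h)$, which is impossible.
\end{proof}

The next proof is the exchange argument familiar from the theory of minimal geodesics, see \cite{B}.

\begin{proof}[Proof of Lemma \ref{order}]
Take distinct maximizing curves for $h_1\le h_2$, and let $x_1(t)$ and $x_2(t)$ be their radii.
By uniqueness for \eqref{tsys}, the curves have different angles wherever $x_1=x_2$.
So the zeros of $x_1-x_2$ are simple.

Suppose there are two zeros $t_1<t_2$, at least one of which lies in $(0,\pi)$.
Exchange the two arcs over $[t_1,t_2]$, translating pieces vertically as needed.
Each new curve has speed $c(x,t)$ on $[0,\pi]$, so it has eigenvalue one.
Each has a corner, and each has the same end radii as before.
The sum of the heights is unchanged, so one of the heights has not decreased.
This contradicts Lemma \ref{mono}.

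If $h_1=h_2$, then $t=0$ is a zero, so $t=\pi/2$ is not.
If $h_1<h_2$, then $\Lambda(h_1)>\Lambda(h_2)$, so $x_1>x_2$ at both ends.
The number of zeros is then even, and hence $x_1>x_2$ on $[0,\pi]$.
\end{proof}

\section{Wide Curves}

Our aim in this section is to prove Lemmas \ref{wide} and \ref{gap}.
We begin by comparing a critical curve with a catenary.
After a neck, $x$ increases either to the end of the curve or to a single turning point on the last arc.
While it increases, \eqref{ident} gives
\begin{equation}
\label{cat}
	x\ge\ell N, \qquad\text{that is,}\qquad \frac{1}{\cos\theta}\ge\frac{x}{\sqrt{x^2-\ell^2}}.
\end{equation}
On the same arc,
\begin{equation}
\label{psix}
	\frac{d\psi}{dx}=\frac{2}{\cos\theta}+\frac{\sin\psi}{x}.
\end{equation}
So if the curve reaches a radius $b>\ell$ after the neck, then
\begin{equation}
\label{budget}
	2\pi-\psi_0\ge2\int_\ell^b\frac{dx}{\cos\theta}-\log\frac b\ell.
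\end{equation}

\begin{Lemma}
\label{neck}
If a critical curve has a neck with $\ell\le8/5$ and $\psi_0\ge\pi$, then its final radius is less than $j$.
\end{Lemma}

\begin{proof}
Suppose the curve reaches the radius $j$ after the neck.
By \eqref{cat} and \eqref{budget}, with $b=12/5$,
\[
	\pi\ge2\sqrt{b^2-\ell^2}-\log(b/\ell).
\]
The right side is concave in $\ell$.
It exceeds $3.26$ at $\ell=3/5$, and it exceeds $3.17$ at $\ell=8/5$.
Therefore $\ell<3/5$.

Let $\chi=\psi-\pi\ge0$.
Since $\sin\chi\le\chi$, it follows from \eqref{cat} and \eqref{psix} that
\[
	\frac{d}{dx}(x\chi)\ge\frac{2x^2}{\sqrt{x^2-\ell^2}}.
\]
At $x=5\ell/3<1$, this gives
\[
	x\chi\ge\ell^2\Big(\log3+\frac{20}{9}\Big)>1.19\,x^2.
\]
On the other hand, $\chi_0(x)<1.19\,x$ on $(0,1]$.
Indeed, at a first point of equality, \eqref{bessel} would give $d\chi_0/dx\le2-\sin(1.19)<1.19$.
Thus $\chi>\chi_0$ at $x=5\ell/3$.
This inequality persists up to $x=j$, because $d\chi/dx\ge2-\sin\chi/x$.
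Then $\psi>2\pi$ at $x=j$, which is a contradiction.
\end{proof}

Minimizing over $\theta$ in \eqref{sys}, we see that wherever $x>1/2$,
\begin{equation}
\label{psiy}
	\psi_y=\frac{2+x^{-1}\cos\theta\sin\psi}{\sin\theta}\ge\sqrt{4-x^{-2}\sin^2\psi}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{wide}]
Suppose both end radii are at least $j$ and $\min x\le8/5$.
Then the minimum is attained at a neck.
After a reversal we may assume $\psi_0\ge\pi$, and this contradicts Lemma \ref{neck}.

Now consider a wide critical curve.
By \eqref{psiy}, we have $\psi_y\ge9/5$.
Also $q$ is positive only for $2\pi/3<\psi<4\pi/3$, and the integral of $\cos2\psi-\cos\psi$ over this range is $3\sqrt3/2$.
Hence
\[
	y(L)\int\max(q,0)\,dy\le\frac{10\pi}{9}\cdot\frac59\cdot\frac{25}{36}\cdot\frac{3\sqrt3}{2}<4.
\]
By Lyapunov's inequality \cite[Chapter XI]{H}, the left side is at least $4$ if a non-trivial solution of $f_{yy}+qf=0$ has two zeros.
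Therefore $f>0$ on $(0,L]$.
That is, $\partial x/\partial\sigma>0$ for $0<t\le\pi$.

Keep the initial radius fixed and increase $\sigma$.
Being a wide critical curve is an open condition on $\sigma$.
While it holds, $\min x$ does not decrease, and $x$ is bounded above by \eqref{upper}.
So the condition holds for all larger $\sigma$, and the final radius is strictly increasing.
Given two wide curves with the same initial radius, we apply this to the one with smaller $\sigma$ and see that their final radii differ.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Suppose $\min x=4/5$.
Then there is a neck with $\ell=4/5$.
Reverse the curve, so that it reaches the radius $12/5$ after the neck.
In the original direction, it reaches the radius $6/5$ after the neck.

In either direction, the largest value $\xi_1$ of $\xi$ after the neck is attained at the end of the middle arc, where $S=-N$.
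By \eqref{ident}, \eqref{cat}, and the convexity of $N$ as a function of $\xi$,
\[
	\sin\psi_0+\sqrt{1+\xi_1^2}=2\int_0^{\xi_1}x\,d\xi\ge\frac85\int_0^{\xi_1}N\,d\xi\ge\frac85\,\xi_1\sqrt{1+\xi_1^2/4}.
\]
Thus $\Phi(\xi_1)\le\sin\psi_0$, where $\Phi$ is the increasing function
\[
	\Phi(m)=\frac85\,m\sqrt{1+m^2/4}-\sqrt{1+m^2}.
\]
Assume $\xi_1\le m$ and $b\ge\ell\sqrt{1+m^2}$.
In \eqref{budget}, use \eqref{cat} for $x\le\ell\sqrt{1+m^2}$, and use $\xi\le m$ for larger $x$.
This gives
\begin{equation}
\label{budget2}
	2\pi-\psi_0\ge\frac2m\Big(b\sqrt{1+m^2}-\ell\Big)-\log\frac b\ell.
\end{equation}

First suppose the reversed curve has $\sin\psi_0\le3/5$.
Since $\Phi(6/5)>0.67$, we may take $m=6/5$ and $b=12/5$.
The right side of \eqref{budget2} exceeds $3.81$.
The left side is at most $\pi+\arcsin(3/5)<3.79$.

Otherwise the original curve has $\sin\psi_0<-3/5$.
Since $\Phi(3/10)>-0.56$, we may take $m=3/10$ and $b=6/5$.
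The right side of \eqref{budget2} exceeds $2.61$.
The left side is at most $\pi-\arcsin(3/5)<2.50$.
Both cases are impossible.
\end{proof}

\section{Thin Curves}

This section is devoted to Lemma \ref{thin}.
For a critical curve with a neck, define
\[
	\mu=-\frac{\cos\psi_0}{\ell}>0.
\]
This is the curvature of the meridian at the neck, and it is unchanged by reversal.
If there is no neck, set $\mu=0$.
Among curves with small crest radius, we show that those with $\mu\le12$ have positive Jacobi fields, and that the others are not maximizing.
The letter $C$ stands for absolute constants.

\begin{Lemma}
\label{crest}
Consider a critical curve with $x(0)>j$ and $a\le1$.
Then $\cos\theta<0$ on the closed arc from the start of the middle arc to the crest, and $\partial a/\partial\sigma>0$.
In particular, a neck must come after the crest, and it has $\ell<a$.
\end{Lemma}

\begin{proof}
Up to the crest, $\theta$ is largest at the start of the middle arc.
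It exceeds $\pi/2$ there, because $a<x(0)$.
If $\cos\theta$ vanished on the arc in question, there would be a neck with $\ell\le a$ and $\psi_0\le\pi$.
This is ruled out by Lemma \ref{neck}, applied to the reversal.

At the start of the middle arc, $f$ and $f_y$ are positive, so $W=-f_y\cos\theta>0$.
By \eqref{W}, both $W$ and $-f/\cos\theta$ increase from there to the crest.
So $f>0$ at the crest.
\end{proof}

\begin{Lemma}
\label{stable}
Consider a critical curve with $x(0)>j$ and $\mu\le12$.
If $a$ is less than a certain absolute constant, then $f>0$ on $(0,L]$, and $f_y>0$ at the neck if there is one.
\end{Lemma}

\begin{proof}
Let $s_0$ be the crest.
Let $s_2$ be the neck if there is one, and the end of the middle arc otherwise.
By Lemma \ref{crest}, on $[s_0,s_2]$ we have $\cos\theta\le0$ and $x\le a$, and both $\xi$ and $\psi$ increase.
At $s_2$ we have $|\cos\psi|\le12x\le12a$.
So for small $a$ there is an $s_1$ in $(s_0,s_2)$ with $\psi(s_1)=7\pi/5$.

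\emph{Step 1.}
We show that
\begin{equation}
\label{low}
	\cos\theta\le-1/4 \quad\text{on } [0,s_1], \qquad y(s_1)\le Ca.
\end{equation}
For $s$ in $[s_0,s_2]$, the identity $S'=-2x\xi'$ gives
\[
	1-12a\le|S(s_2)|\le|S(s)|+2a|\xi(s)|.
\]
Multiplying by $\sin\theta(s)$ yields $\sin\theta\le|\sin\psi|+14a$.
Since $|\sin(7\pi/5)|<0.96$, we get $\cos\theta\le-1/4$ on $[s_0,s_1]$.
This arc has height at most $4a$.

We also get $\sin\theta(s_0)\le14a$.
By monotonicity of $\theta$, the same bound holds on the middle arc before $s_0$.
For $s\le6/5$ we have $x\ge12/5-s$ and $\psi'\ge2-1/x$.
Since $12/5-\log2>\pi/2$, the first arc has length less than $6/5$, and $x>6/5$ on it.
Now $|(\log\sin\theta)'|\le1/x$ shows that $\sin\theta\le Ca$ on all of $[0,s_0]$.
So this arc is a graph over $x$ with slope at most $Ca$ in absolute value.
As $x(0)\le1+2\pi$, this proves \eqref{low}.

\emph{Step 2.}
Let $g=-f/\cos\theta$.
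Since $W(0)>0$, both $W$ and $g$ increase on $[0,s_0]$, by \eqref{W}.
Multiply $f$ by a positive constant so that $W(s_0)=1$.
As long as $W$ stays positive in $[0,s_1]$, we have $W\le1$ and
\[
	0\le f\le g\le16y\le Ca.
\]
On $[s_0,s_1]$, we have $|\sin\psi|/x\le4\psi'$ by \eqref{sys} and \eqref{low}.
So $W$ can drop by at most $Ca$ on this interval.
For small $a$, it follows that $W$ and $f$ are positive on $(0,s_1]$, with
\[
	W(s_1)\ge1-Ca, \qquad f(s_1)\le Ca.
\]

\emph{Step 3.}
We show that $f>0$ on $[s_1,s_2]$ and $f_y(s_2)>0$.
On this interval, $q\le-1/(2x^2)$.
So it suffices to find a point of the interval where $f_y>0$, and up to which $f$ is positive.
Suppose there is none.
Let $s_3$ be the first zero of $f$ in $[s_1,s_2]$, or let $s_3=s_2$ if there is no zero.
Then $f_y\le0$ on $[s_1,s_3]$.
Since $W(s_1)>0$, we have $|f_y|\le4f/x$ at $s_1$.
Integrating over the arc $[s_1,s_3]$,
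\[
	\int\frac fx\,dy\le2x(s_1)\int f_{yy}\,dy\le2x(s_1)|f_y(s_1)|\le8f(s_1)\le Ca.
\]
By \eqref{W}, this implies $W(s_3)\ge1-Ca$.
But at $s_3$, either $f=0$ or $|\cos\psi|\le12x$.
So the definition of $W$ gives $W(s_3)\le12f(s_3)\le Ca$.
This is a contradiction for small $a$.

\emph{Step 4.}
If there is no neck, then only the last arc remains, and we are done.
Assume there is a neck, and put $z=(s-s_2)/\ell$ and $X=x/\ell$.
Then
\[
	X_z=\cos\theta, \qquad \theta_z=\frac{\sin\theta\cos\psi}{X}, \qquad \psi_z=2\ell+\frac{\cos\theta\sin\psi}{X}.
\]
For $\ell=0$, the point $(X,\theta,\psi)=(1,\pi/2,3\pi/2)$ is an equilibrium.
We have $\ell<a$, and the data at $z=0$ lie within $Ca$ of this point.
So for small $a$, the solution is as close to it as we like for $0\le z\le7$.
On this range $q<0$, so $f$ and $f_y$ are positive and increasing, and
\[
	W_z=\frac{2f\sin\theta\sin\psi}{X}\le-1.9\,f(s_2).
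\]
Since $W(s_2)=\mu f(s_2)\le12f(s_2)$, we get $W<0$ at $z=7$.

If this point is on the last arc, we are done.
Otherwise, $\cos\theta>0$ and $\sin\psi<0$ on the rest of the middle arc.
By \eqref{W}, the function $W$ decreases there and $f/\cos\theta$ increases.
At the end of the middle arc, $f>0$ and $f_y=-W/\cos\theta>0$.
So $f$ is also positive on the last arc.
\end{proof}

\begin{Lemma}
\label{short}
Consider a sequence of critical curves with necks, such that $\mu\ge12$ and $\ell\to0$.
Then the heights tend to zero, and eventually both end radii are at least $1/100$.
\end{Lemma}

\begin{proof}
By reversal, it suffices to treat the part of each curve after the neck.
Measure $s$ from the neck, and define
\[
	G=\frac{\cos\theta-\cos\psi}{\sin\theta}.
\]
Then $G(0)=\mu\ell$, and \eqref{sys} gives $G'=G/x+2S$.

Consider the part of the middle arc where $0\le\cos\theta\le1/2$.
There $|2S|<3$ and $G<2$.
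Wherever $G\ge12x$ on this part,
\[
	\Big(\frac Gx\Big)'\ge\frac1x\Big(\frac{G}{2x}-3\Big)>0.
\]
So $G\ge12x$ throughout.
It follows that $G'\ge3G/(4x)$.
Since $x\le\ell+s/2$, we obtain
\[
	2>G\ge12\ell\Big(1+\frac{s}{2\ell}\Big)^{3/2}.
\]
Hence this part has length at most $C\ell^{1/3}$.
It cannot contain the end of the middle arc.
Indeed, at that point we would have $\cot\theta=G\ge12x$, and then $\psi'=2-\cos\theta/x<0$, contrary to Lemma \ref{shape}.
So $\cos\theta$ reaches $1/2$ on the middle arc, at a radius $x_1$ which tends to zero.

On the middle arc after the neck, $x$ and $\xi$ increase.
So \eqref{ident} gives $|S|\le1+2x\xi$, and hence $|\sin\psi|\le\sin\theta+2x$.
For $x_1\le x\le1/100$, this implies $|\sin\psi|<9/10$ and $\cos\psi<-2/5$.
So the middle arc extends to $x=1/100$.
Note that
\[
	\frac{d\log\sin\theta}{d\log x}=\cos\psi.
\]
Therefore $\sin\theta\le(x_1/x)^{2/5}$ for $x_1\le x\le1/100$.
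The height of this part is at most $2\int_0^{1/100}(x_1/x)^{2/5}\,dx$, which tends to zero.

Beyond this point, $\sin\theta/x$ does not increase as long as $\cos\theta>0$.
Also $x\le1+2\pi$ by \eqref{upper}.
So $\theta$ tends to zero uniformly on the rest of the curve.
Hence $x$ keeps increasing, and the remaining height tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
We first claim that a maximizing curve with sufficiently small crest radius has $\mu\le12$.
If not, there are maximizing curves, for some sequence of circles, with $a\to0$ and $\mu>12$.
Their initial radii exceed $j$ by Lemma \ref{connected}, and tend to $j$ by Lemma \ref{compact}.
By Lemmas \ref{crest} and \ref{short}, their heights tend to zero.
Along a subsequence, their final radii tend to some $b$ in $[1/100,j]$.
Consider the straight segments with the same endpoints.
Their eigenvalues tend to $\lambda_1(A_{b,j})>1$ if $b<j$, and to infinity if $b=j$.
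This contradicts maximality, and the claim follows.

Choose $a_0\le1/100$ so small that the claim and Lemma \ref{stable} apply when $a<a_0$.
Fix an initial radius greater than $j$.
By Lemma \ref{compact}, every real $\sigma$ gives a critical curve.
By Lemma \ref{crest}, the set $I=\{\sigma:a<a_0\}$ is an interval.

The set of $\sigma$ in $I$ for which there is a neck is open, and $\mu$ is smooth on this set.
A limit of necks is either a neck or an endpoint of the middle arc, where $\cos\psi=0$.
So $\mu$ is continuous on $I$.

We compute $d\mu/d\sigma$ at a point of $I$ where $\mu=12$.
At the neck we have $N=1$, $x'=0$, $\psi'=2$, and $\xi'=\mu$.
By Lemma \ref{jacobi}, the neck moves along the curve at the rate $-f_y/\mu$, measured in arc length from the point with fixed $t$.
Using \eqref{cx}, we find
\[
	\frac{d\ell}{d\sigma}=f, \qquad \frac{d\psi_0}{d\sigma}=\frac{f\sin\psi_0}{\ell}-\frac{2f_y}{\mu}.
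\]
Here $\sin\psi_0<0$ by Lemma \ref{crest}, while $f$ and $f_y$ are positive by Lemma \ref{stable}.
Therefore
\[
	\ell\,\frac{d\mu}{d\sigma}=\sin\psi_0\,\frac{d\psi_0}{d\sigma}-12f\ge f\Big(\frac{1-144\ell^2}{\ell}-12\Big)>0.
\]
So $\mu$ crosses the level $12$ only upward, and $\{\sigma\in I:\mu\le12\}$ is an interval.
By Lemma \ref{stable}, the final radius is strictly increasing on this interval.
By the claim, the interval contains every maximizing curve with the given initial radius and with $a<a_0$.
The maximizing curves for one pair of circles share their initial and final radii, so the lemma follows.
\end{proof}

\section{Exceptional Separations}

We now assemble the proof of the theorem.
By scaling, assume $R=1$, and write $\kappa(h)=\Lambda(h)^{1/2}$.
The maximizing curves for $h$ are exactly the critical curves with initial radius $\kappa(h)$, final radius $r\kappa(h)$, and height $h\kappa(h)$.

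Suppose $r<1$.
Then all maximizers are connected by Lemma \ref{connected}.
Moreover,
\begin{equation}
\label{kappa}
	j<\kappa(h)\le\kappa_0:=\lambda_1(A_{r,1})^{1/2}.
\end{equation}
The upper bound holds because a meridian whose radii cover $[r,1]$ has eigenvalue at most $\lambda_1(A_{r,1})$, by \cite[Lemma 2.2]{A1}.
A maximizing curve has length at least $jh$.
So by Lemma \ref{compact}, the crest radii of maximizing curves tend to zero as $h\to\infty$.

\begin{proof}[Proof of (a)]
If $\Lambda(h)>\lambda_1(D_r)$, then every maximizer is connected, and both end radii of its maximizing curve exceed $j$.
Lemma \ref{wide} gives uniqueness.

Let $d$ be the distance between the circles, and consider the straight meridian.
With $w=x^{1/2}v$, we have
\[
	\int_0^d xv'^2\,ds=\int_0^d\Big(w'^2-\frac{x'^2}{4x^2}w^2\Big)\,ds\ge\Big(\frac{\pi^2}{d^2}-\frac{1}{4r^2}\Big)\int_0^d xv^2\,ds.
\]
If $d\le5r/4$, this gives $\Lambda(h)>6/r^2>j^2/r^2$.
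\end{proof}

\begin{proof}[Proof of (b)]
Let $r=1$.
By Lemma \ref{wide}, for each $\kappa\ge j$ there is at most one critical curve with both end radii equal to $\kappa$, and it has $x>8/5$.
By \eqref{psiy} and convexity, its height is at most
\[
	\int_0^{2\pi}\Big(4-\frac{25}{64}\sin^2\psi\Big)^{-1/2}d\psi\le\pi\bigg(\frac12+\Big(4-\frac{25}{64}\Big)^{-1/2}\bigg)<3.23.
\]
Let $h_*=\sup\{h:\kappa(h)>j\}$.
Then $h_*\le3.23/j<1.35$.
The cylinder has eigenvalue $\pi^2/h^2$, so $h_*\ge\pi/j>1.30$.

For $h<h_*$, Lemma \ref{mono} gives $\kappa(h)>j$.
So the maximizer is connected and unique.
For $h\ge h_*$ we have $\kappa(h)=j$.
Then the pair of flat discs is a maximizer, and by \cite{A2} it is the only disconnected one.

As $h$ increases to $h_*$, the maximizing curves have $x>8/5$.
So a subsequence converges to a critical curve with both end radii $j$ and height $jh_*$.
This curve gives a connected maximizer for $h_*$.
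It is the only critical curve with these end radii.
Hence there is no other connected maximizer for $h_*$, and there is none for $h>h_*$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $1/2\le r<1$.
Let $U$ be the set of $h>0$ for which some maximizing curve has $\min x\ge4/5$.
Let $V$ be the set of $h>0$ for which some maximizing curve has $\min x\le4/5$.
These sets cover $(0,\infty)$, and $V$ contains all large $h$.

Take maximizing curves for a sequence $h_n\to h\ge0$.
By \eqref{kappa} and Lemma \ref{mono}, we may assume that their initial radii converge to a limit greater than $j$, and that their initial angles converge.
By Lemma \ref{compact}, the curves converge uniformly to a solution of \eqref{tsys}.
If $h>0$, the limit is a maximizing curve for $h$, because $\kappa$ is continuous.
So $U$ and $V$ are closed in $(0,\infty)$.
If $h=0$, the limit is flat, so it has $\min x\ge j/2>4/5$.
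So $U$ is not empty.

Since $(0,\infty)$ is connected, some $h$ lies in both $U$ and $V$.
By Lemma \ref{gap}, the two corresponding maximizing curves are distinct.
\end{proof}

\begin{proof}[Proof of (d)]
Let $M$ be given by Lemma \ref{compact} with $\epsilon=a_0$.
A critical curve with $a\ge a_0$ has $x(L)\ge1/M$ and $x(0)\le x(L)+M$.
So if $r<1/(1+M^2)$, then every maximizing curve has $a<a_0$.
In this case $E$ is empty by Lemma \ref{thin}.

Next fix $0<\epsilon\le a_0$.
We claim that for $r$ close to one, every maximizing curve either is wide or has $a<\epsilon$.
Otherwise there are maximizing curves with $r\to1$, $a\ge\epsilon$, and $\min x\le6/5$.
By \eqref{upper} and Lemma \ref{compact}, a subsequence converges to a solution of \eqref{tsys}.
Its end radii are equal, so it is not flat.
These radii are at least $j$, and yet the limit is not wide.
This contradicts Lemma \ref{wide}.

Let $r<1$ be close to one.
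By (c), there is an $h$ in $E$.
By the claim and Lemmas \ref{wide} and \ref{thin}, there are exactly two maximizing curves for $h$.
One is wide and the other has $a<\epsilon$.
By Lemma \ref{order}, all maximizing curves for smaller separations are wide, and all those for larger separations have $a<\epsilon$.
Applying Lemmas \ref{wide} and \ref{thin} again, we get $E=\{h\}$.

As $r\to1$, we may let $\epsilon\to0$.
Then $\kappa(h)\to j$ by Lemma \ref{compact}.
So the wide maximizing curves converge to the unique critical curve with both end radii $j$.
Its height is $jh_*$, and therefore $h\to h_*$.
\end{proof}

It remains to show that $E$ is finite.
We use the o-minimality of the real field with restricted analytic functions \cite{DD}.
This is the following statement.
Suppose a subset of $\R$ is defined by a first order formula built from polynomial inequalities and finitely many functions on compact boxes, each real analytic in a neighborhood of its box.
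Then the subset is a finite union of points and intervals.

\begin{proof}[Proof that $E$ is finite]
By (b), we may assume $r<1$.
For each $h$ in $E$, choose a rational number strictly between the crest radii of two maximizing curves.
By Lemma \ref{order}, this is possible, and different $h$ give different numbers.
So $E$ is countable.

The crest radii tend to zero as $h\to\infty$.
So by Lemma \ref{thin}, there is an $h_1$ with $E\subset(0,h_1]$.
Let $K=[\kappa(h_1),\kappa_0]\times[0,\pi]$.
For $(\rho,\Theta)$ in $K$, solve \eqref{tsys} with $(x,y,\theta)(0)=(\rho,0,\Theta)$.
Let $X(\rho,\Theta)$ and $Y(\rho,\Theta)$ be the values of $x$ and $y$ at $t=\pi$.
By Lemma \ref{compact}, these functions are real analytic in a neighborhood of $K$.
For $0<h\le h_1$, the maximizers correspond bijectively to those points of
\[
	\Big\{(\rho,\Theta)\in K : X(\rho,\Theta)=r\rho,\ Y(\rho,\Theta)=h\rho\Big\}
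\]
at which $\rho$ is largest.
The existence of two such points is a first order condition on $h$.
So $E$ is a finite union of points and intervals.
Being countable, it is finite.
\end{proof}

\end{document}
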